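\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rR}{\overset{\circ}R}
\newcommand{\euc}{\mathrm{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}

\begin{document}

\title[Non degeneracy and index of desingularized Einstein metrics]{Non degeneracy and index of desingularized Poincar\'e-Einstein metrics in dimension 4}
\author{Claude}
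\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bottom of the spectrum of the linearized Einstein operator along any sequence of Poincar\'e-Einstein metrics which degenerates to an orbifold by forming trees of gravitational instantons. If the orbifold is non degenerate and its self-dual curvature has rank 2 at the singular points, the metrics are eventually non degenerate, and we compute their Morse index. At an $A_1$ point the rank condition is also necessary.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M_0^4,g_0)$ be an asymptotically hyperbolic Einstein orbifold with a finite set $S$ of singular points, normalized by $\Ric(g_0)=\Lambda g_0$ with $\Lambda=-3$. In the Bianchi gauge, the linearization of the Einstein equation at an Einstein metric $g$ is
$$P_g=\tfrac12\nabla^*\nabla-\rR .$$
The metric is \emph{non degenerate} if the $L^2$ kernel of $P_g$ is zero. Its \emph{index} $\ind g$ is the number of negative eigenvalues of $P_g$.

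Write $\bR_+=W_++\frac\Lambda3$ for the curvature operator on the bundle $\Omega_+$ of self-dual 2-forms. Biquard \cite{Biq13} proved that an $A_1$ point $p$ of a non degenerate $g_0$ can be smoothed by gluing an Eguchi-Hanson metric, provided that $\det\bR_+^{g_0}(p)=0$. This obstruction persists for the other Fuchsian singularities $A_k$, $D_k$, $E_k$ \cite{Biq16}, and for trees of bubbles \cite{Ozu2}. When it vanishes, we denote the eigenvalues of $\bR_+^{g_0}(p)$ by $0$, $\Lambda_2$, $\Lambda_3$. Their sum is $-3$, so the rank is 1 or 2. The main theorem of \cite{Biq17} says that in rank 2 the glued metrics are non degenerate.

Our first aim is to prove this for all Einstein metrics near $g_0$, however they were obtained and whatever the bubbles. A \emph{desingularization} of $g_0$ will be a sequence of smooth asymptotically hyperbolic Einstein manifolds $(M_n,g_n)$ with the following properties. The manifold $M_n$ is obtained from $M_0$ by replacing shrinking balls around the points of $S$ by pieces whose diameters tend to $0$. On $M_0\setminus S$ the metrics $g_n$ converge to $g_0$, smoothly on compact sets and uniformly in $C^2(g_0)$ near infinity. We call the desingularization \emph{minimal} if every $p\in S$ is Fuchsian and is replaced by a copy of its minimal resolution. Near $p$ we then use the complex orientation of the resolution, and $k_p$ is the number of exceptional curves.

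\begin{theo}\label{th:1}
Let $(M_n,g_n)$ be a minimal desingularization of $(M_0,g_0)$, and suppose that $\rk\bR_+^{g_0}(p)=2$ for all $p\in S$. Then, for $n$ large,
$$\dim\ker P_{g_n}\leq\dim\ker P_{g_0}.$$
If $g_0$ is non degenerate, then so is $g_n$, and
\begin{equation}\label{eq:index}
\ind g_n=\ind g_0+2\sum_{p\,:\,\Lambda_2\Lambda_3<0}k_p .
\end{equation}
\end{theo}

Nothing is assumed about the number of bubbles, their relative sizes, or the speed of convergence. We do not discuss which points can actually be smoothed; for constructions see \cite{Biq13,Biq17}. The theorem comes from a description of the whole bottom of the spectrum.

\begin{theo}\label{th:2}
Let $(M_n,g_n)$ be a minimal desingularization of $(M_0,g_0)$.
\begin{enumerate}
\item In $(-\infty,1)$, the spectrum of $P_{g_n}$ converges, with multiplicities, to the union of the spectrum of $P_{g_0}$ and of $k_p$ copies of the spectrum of $-\bR_+^{g_0}(p)$ for each $p\in S$.
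\item Suppose that $g_0$ is non degenerate and that all the ranks are 2. Along a subsequence, the $\sum k_p$ eigenvalues which tend to $0$ are equivalent to
$$\Lambda_2\Lambda_3\,q_{Y,j}\,s_Y^2,\qquad 1\leq j\leq b_2(Y).$$
Here $Y$ runs over the bubbles, $s_Y\to0$ is the length scale of $Y$, and the $q_{Y,j}$ are positive constants. For an Eguchi-Hanson bubble with exceptional sphere $\Sigma$, one has $q_{Y,1}=\Vol(\Sigma)/2\pi$.
\end{enumerate}
\end{theo}

Part (1) corrects \cite[Proposition 3]{Biq17}, where the limit matrix is given as $\bR_+^{g_0}(p)-\Lambda$. That matrix is invertible in rank 2, whereas $-\bR_+^{g_0}(p)$ is not. So even for $A_1$, non degeneracy is decided at the next order, and part (2) is needed. The sign in the conjectural wall crossing formula of \cite{Biq17} changes accordingly, see section \ref{sec:nd}.

Our last result shows that at an $A_1$ point the condition on the rank is necessary as well as sufficient.

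\begin{theo}\label{th:3}
Let $(M_0,g_0)$ be non degenerate, with one singular point $p$, of type $A_1$. If $\rk\bR_+^{g_0}(p)=1$, then $g_0$ has a minimal desingularization all of whose metrics are degenerate.
\end{theo}

We do not exhibit an orbifold of rank 1, and we do not prove the analogous converse for the other singularities.

Several earlier works are close to ours. Yudowitz \cite{Yud} proves semicontinuity inequalities for the index of bubbling Ricci shrinkers. Estimates of that kind do not determine what becomes of the kernels of the bubbles, which is the question here. Deruelle and Ozuch \cite{DO} found that $\bR_+(p)$ governs the growth of an Eguchi-Hanson bubble under the Ricci flow, and Theorem \ref{th:2}(1) is a spectral counterpart of this. We use the Weitzenb\"ock formula of Biquard and Rollin \cite{BR09}; for rigidity when $\bR_+<0$ everywhere, see \cite{FKS,Fine}. The role of the product $\Lambda_2\Lambda_3$ for bubbles with $b_2=1$ was discovered in \cite{Biq16}, see also \cite{Ozu3}.

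In section \ref{sec:ale} we prove the positivity of a quadratic form on the harmonic forms of an ALE space. In section \ref{sec:tree} we expand $\bR_+$ to second order on each bubble. Section \ref{sec:spec} proves the first part of Theorem \ref{th:2}, and section \ref{sec:nd} proves the second part and Theorem \ref{th:1}. Theorem \ref{th:3} is proved in section \ref{sec:one}. Finally, section \ref{sec:other} extends the results to finite quotients of Fuchsian singularities and to partial desingularizations.

\section{Calculations on the ALE space}\label{sec:ale}

Throughout, $\Delta=-\nabla^*\nabla$, and trace free symmetric 2-tensors are identified with sections of $\Omega_+\otimes\Omega_-$.

Let $(Y,\omega_1,\omega_2,\omega_3)$ be a non flat hyperk\"ahler ALE orbifold with isolated singularities, asymptotic to $\R^4/\Gamma$, with complex structures $J_1,J_2,J_3$. We have $b_1(Y)=0$. The group $\Gamma\subset SU_2$ acts trivially on $\Omega_+$. It is nontrivial by volume comparison, so it fixes no nonzero vector.

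We use the standard analysis on conical ends \cite{Bar86}. A harmonic tensor of polynomial growth has, at infinity or at a puncture, a leading term which is homogeneous and harmonic on the flat cone. The remainder is smaller by a power of the radius $r$, and likewise for derivatives. The space $\cH(Y)$ of closed anti-self-dual $L^2$ forms maps isomorphically onto $H^2(Y,\R)$ \cite{HHM}.

\begin{lemm}\label{lem:liouville}
Let $Z$ be either $Y$ minus a finite set, or the cone $(\R^4\setminus0)/\Gamma$.
\begin{enumerate}
\item Let $\xi$ be a closed anti-self-dual form on $Z$ which is $O(r^{-5/2})$ at the punctures and tends to $0$ at infinity. On the cone, $\xi=0$. On $Y$, we have $\xi\in\cH(Y)$ and $\xi=O(r^{-4})$ at infinity.
\item A harmonic 1-form on $Z$ which is bounded at the punctures and $o(r)$ at infinity is zero.
\end{enumerate}
\end{lemm}

\begin{proof}
A homogeneous harmonic function on $\R^4\setminus0$ has integer degree different from $-1$. For the coefficients of a closed anti-self-dual form, degree $-2$ is excluded too, since $r^{-2}\xi_0$ is not closed for constant $\xi_0\neq0$. So is degree $-3$, since the inversion would turn such a form into a closed self-dual form of degree $-1$. There is thus no degree in $(-4,0)$, which gives (1).

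In (2) the form extends over the punctures. There is no $\Gamma$-invariant constant 1-form, so it tends to $0$ at infinity. Its norm is subharmonic, hence zero.
\end{proof}

\emph{For the rest of this section we assume that $\omega_2$ and $\omega_3$ are exact.} For each $\Gamma$-invariant quadratic form $A$ on $\R^4$, there is a function $u_A=A+o(r^2)$ on $Y$ whose Laplacian is the constant $\Delta A$. It is unique up to a constant. Put
$$\phi=u_{r^2/2},\qquad X=J_1\nabla\phi,\qquad d^c_ju=-du\circ J_j .$$

\begin{lemm}\label{lem:killing}
If $A$ is Hermitian for $J_1$, then $dd^c_ju_A=\frac12(\Delta A)\,\omega_j$ for $j=2,3$, and $J_1\nabla u_A$ is a Killing field preserving $\omega_1$. Moreover $[\omega_1]\neq0$.
\end{lemm}

\begin{proof}
The form $dd^c_ju_A-\frac12(\Delta A)\omega_j$ is anti-self-dual. Up to a constant factor, it is the component of $\nabla^2u_A$ in $\omega_j\otimes\Omega_-$. For $j=2,3$ it is exact and tends to $0$ at infinity, so it vanishes by Lemma \ref{lem:liouville}. Hence $\nabla^2u_A$ is $J_1$-invariant, which means that the Hamiltonian field $J_1\nabla u_A$ is Killing.

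If $\omega_1$ were exact too, the same argument would show that $\nabla^2\phi$ is the metric. Then $Y$ would be a Ricci flat cone, hence flat.
\end{proof}

This relation between $\phi$ and $X$ is the familiar one from \cite{HKLR}. Every $\xi\in\cH(Y)$ is $X$-invariant, because $\mathcal L_X\xi$ is an exact element of $\cH(Y)$.

Call a function $f$ on $Y$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\Delta f=4,\qquad f=O(r^2),\qquad\int_Cf\,\omega_1=0
\end{equation}
for every compact $J_1$-holomorphic curve $C$ to which $X$ is tangent. The small eigenvalues of $P$ will be governed by the quadratic form
$$Q_f(\xi)=\int_Yf\,|\xi|^2,\qquad\xi\in\cH(Y).$$
Although $f$ may change sign, this form is almost always positive.

\begin{prop}\label{prop:Q}
Let $f$ be balanced. If $Y$ is not a Gibbons-Hawking space with two centres, then $Q_f$ is positive definite. If $Y$ has two centres $p_1,p_2$, of multiplicities $m_1,m_2$, joined by a sphere of area $2\pi\ell$, then $Q_f(\xi)=q\|\xi\|_{L^2}^2$ with
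\begin{equation}\label{eq:q}
q=\frac{2m_1m_2\ell+(m_2-m_1)f(p_1)}{m_1+m_2}.
\end{equation}
In particular, $Q_f$ is positive definite whenever $f$ vanishes at the singular points of $Y$.
\end{prop}

\begin{proof}
The last assertion follows from the others. Indeed, if $m_1\neq m_2$, we may number the centres so that $m_1>1$, and then $p_1$ is singular.

\emph{Reduction.} We have $f=u_A$ with $A=\frac12r^2+A_1+A_2$, where $A_1$ is Hermitian and trace free, and $A_2$ is the real part of a holomorphic quadratic form. The Hopf field, to which $X$ is asymptotic, acts invertibly on the forms of the second kind. So $u_{A_2}=Xu$ up to a constant, for some harmonic function $u=O(r^2)$. The function $Xu$ contributes nothing to the integrals in \eqref{eq:balanced} or to $Q_f$. It vanishes at the zeros of $X$, which include the singular points and the centres. We may therefore assume that $f=\phi+u_{A_1}+\text{const}$.

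\emph{Cyclic groups.} Here there is a nonzero invariant trace free Hermitian form $A_0$ of which $A_1$ is a multiple. The Killing field $X'=J_1\nabla u_{A_0}$ has anti-self-dual derivative, so it is triholomorphic. It is asymptotic to a generator of the action $(e^{i\theta}z_1,e^{-i\theta}z_2)$. Its flow is periodic, since an isometry of $Y$ asymptotic to the identity is trivial; normalize the period to $2\pi$. The hyperk\"ahler moment map $x:Y/S^1\to\R^3$ is a proper local homeomorphism, hence a homeomorphism. This gives the Gibbons-Hawking description (compare \cite{Bie99}):
$$g=V|dx|^2+V^{-1}\theta^2,\qquad V=\sum_{i=1}^d\frac{m_i}{2r_i},\qquad r_i=|x-p_i|,\qquad d\geq2 .$$
As $\omega_2$ and $\omega_3$ are exact, we can take $p_i=(t_i,0,0)$ with $t_1<\dots<t_d$. On invariant functions $\Delta=V^{-1}\Delta_{\R^3}$, so
$$f=\sum m_ir_i+ax_1+\text{const}.$$

The space $\cH(Y)$ is parametrized by the $v\in\R^d$ with $\sum v_i=0$. With $V'=\sum v_i/2r_i$ and $\psi=V'/V$, the corresponding form $\xi$ is twice the anti-self-dual part of $d\psi\wedge\theta$. Thus $|\xi|^2=2|\nabla\psi|^2$, the gradient being taken in $\R^3$. As distributions on $\R^3$,
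$$\Delta_{\R^3}(V\psi^2)=2V|\nabla\psi|^2-2\pi\sum\frac{v_i^2}{m_i}\delta_{p_i}.$$
Integrate this against $1$ and against $f$. Use $\Delta_{\R^3}f=4V$ and
$$4\int V'^2=\int V'\,\Delta_{\R^3}\Big(\sum v_jr_j\Big)=-2\pi\sum_{i,j}v_iv_j|t_i-t_j| .$$
There are no terms at infinity, because $V'=O(|x|^{-2})$. With $f_i=f(p_i)$ we obtain
\begin{equation}\label{eq:GH}
\frac{\|\xi\|^2_{L^2}}{4\pi^2}=\sum\frac{v_i^2}{m_i},\qquad
\frac{Q_f(\xi)}{4\pi^2}=\sum\frac{f_iv_i^2}{m_i}-\sum_{i,j}v_iv_j|t_i-t_j| .
\end{equation}

On the axis, $f$ is piecewise affine and its slope jumps by $2m_i$ at $t_i$. On the sphere above $[t_i,t_{i+1}]$, condition \eqref{eq:balanced} reads $f_i+f_{i+1}=0$. For $d=2$, formula \eqref{eq:GH} now gives \eqref{eq:q}.

Suppose $d\geq3$. Convexity gives $f_i<0$ for $1<i<d$, and since signs alternate, $d=3$. With $\ell=t_2-t_1$ and $\ell'=t_3-t_2$, the jump at $t_2$ gives
$$f_1=-f_2=f_3=\frac{m_2\ell\ell'}{\ell+\ell'}.$$
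By the Cauchy-Schwarz inequality,
$$\frac{Q_f(\xi)}{4\pi^2}\geq2\ell v_1^2+2\ell'v_3^2-\frac{\ell\ell'}{\ell+\ell'}(v_1+v_3)^2\geq\ell v_1^2+\ell'v_3^2 ,$$
so $Q_f$ is positive definite.

\emph{Non cyclic groups.} Now $\Gamma$ is irreducible on $\mathbb C^2$, so $A_1=0$, and $f$ is a proper moment map for $X$, bounded below. At a critical point $y$, its Hessian is Hermitian, with eigenvalues $w_1,w_2$ such that $w_1+w_2=2$. So $f$ is a Morse-Bott function whose critical components are local minima or isolated saddles of index 2. Since no index equals 1 and $Y$ is connected, there is only one component of local minima.

If this component is a curve, then $\min f=0$ by \eqref{eq:balanced}, and $Q_f$ is positive definite.

Otherwise all the critical points are isolated. There is at least one saddle, since $H^2(Y,\R)\neq0$. The descending manifold of a saddle $y$ closes up to an $X$-invariant holomorphic sphere, which joins $y$ to a lower critical point $y'$. On this sphere $\omega_1$ is the product of $df$ and an angular form, so \eqref{eq:balanced} gives $f(y)+f(y')=0$. Hence $f$ is positive at the saddles and negative at the minimum, that is,
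\begin{equation}\label{eq:signs}
f(y)\,w_1w_2<0\quad\text{at every critical point }y.
\end{equation}

Given $\xi\in\cH(Y)$, define $\psi=O(r^{-2})$ by $d\psi=\iota_X\xi$. The form $\alpha=(\omega_1-f)(\xi+\psi)^2$ is closed for $d-\iota_X$. Its components are
$$\alpha_4=f|\xi|^2\,\mathrm{vol},\qquad\alpha_2=\psi^2\omega_1-2f\psi\xi,\qquad\alpha_0=-f\psi^2 .$$
Away from the zeros of $X$ we have $\alpha_4=-d\big(\vartheta\wedge(\alpha_2+\alpha_0d\vartheta)\big)$, where $\vartheta=X^\flat/|X|^2$. This primitive is $O(r^{-5})$ at infinity. Stokes' theorem therefore gives the usual localization formula
$$Q_f(\xi)=-4\pi^2\sum_y\frac{f(y)\psi(y)^2}{|\Gamma_y|\,w_1w_2},$$
where $\Gamma_y$ is the local group at $y$. By \eqref{eq:signs}, this is positive unless all the $\psi(y)$ vanish. In that case the same formula for $(\xi+\psi)^2$ gives $\|\xi\|_{L^2}=0$.
\end{proof}

\section{Curvature along the bubble tree}\label{sec:tree}

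Let $(M_n,g_n)$ be a desingularization. Fix $p\in S$ and a small ball $U$ around $p$, and let $U_n\subset M_n$ be the compact region with the same boundary. In place of minimality we only assume that, for a suitable orientation near each $p$,
\begin{equation}\label{eq:H}
\lim_{\operatorname{diam}U\to0}\ \limsup_{n\to\infty}\int_{U_n}|W_+|^2=0 .
\end{equation}
This is a topological condition (see \cite{Nak90} and \cite[\S7]{Ozu2}). By the Gauss-Bonnet and signature formulas, the limit depends only on $(2\chi+3\tau)(U_n)$ and on the tangent cone at $p$. The same formulas show that it vanishes if $U_n$ has the topology of a Ricci flat K\"ahler ALE manifold asymptotic to this cone. By \cite{Kro89}, minimal desingularizations satisfy \eqref{eq:H}.

All our statements can be checked along subsequences, which we extract without further mention. We use the following description of $U_n$, due to Bando \cite{Ban90} and Anderson-Cheeger \cite{AC91}, with the neck coordinates of Ozuch \cite[Theorem 6.4]{Ozu1}. It is stated there for closed manifolds, but the proofs are local near $p$.
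\begin{itemize}
\item There is a finite tree, whose root is $U$, with scale $1$. The other vertices, the \emph{bubbles}, are non flat Ricci flat ALE orbifolds $Y$, with scales $s_Y\to0$. Each $Y$ is attached to a singular point of its parent $Y'$, and $s_Y/s_{Y'}\to0$. Let $Y^\circ$ be $Y$ minus the points where other bubbles are attached. Then $s_Y^{-2}g_n$ converges smoothly to the metric of $Y$ on compact subsets of $Y^\circ$.
\item For any small $\epsilon$, the region $U_n$ is the union of such compact subsets and of one \emph{neck} $\{s_Y/\epsilon\leq r\leq\epsilon s_{Y'}\}\subset\R^4/\Gamma_Y$ for each bubble. On the neck,
\begin{equation}\label{eq:neck}
r^j|\nabla^j(g_n-\euc)|\leq C_j\,\eta^\beta,\qquad\eta=\frac r{s_{Y'}}+\frac{s_Y}r,
\end{equation}
where $\euc$ is the flat metric, and $\beta\in(0,1]$ and $C_j$ do not depend on $n$ or $\epsilon$.
\end{itemize}
Since $M_n$ is smooth, a bubble is attached at every singular point of every bubble. The lower bounds on Ricci curvature and volume give a uniform Sobolev inequality on $U_n$.

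Let $\rho>0$ be a function on $U_n$ which equals $r$ on the necks, and such that $\rho/s_Y$ converges on each $Y^\circ$ to a positive function, again denoted by $\rho$. The geometry is bounded at scale $\rho$, and $\Vol\{\rho\leq r\}\leq Cr^4$.

Suppose that $\rho(x_n)\to0$. If $x_n$ stays in a compact part of some $Y^\circ$, put $s=s_Y$ and $Z=Y^\circ$. Otherwise $x_n$ lies in a neck with $\eta(x_n)\to0$; then put $s=\rho(x_n)$ and let $Z$ be the punctured cone. In both cases $s^{-2}g_n$ converges to $Z$, which we call the \emph{model at $x_n$}. Unless we say otherwise, we rescale by identifying orthonormal frames. Pointwise norms are then unchanged, and $\nabla$ is multiplied by $s$.

By \eqref{eq:H}, the bundle $\Omega_+$ is flat on each bubble $Y$. By the splitting theorem, $\Gamma_Y$ surjects onto the orbifold fundamental group of $Y$. So the holonomy cover $\widetilde Y$ of $\Omega_+$ is a hyperk\"ahler ALE orbifold. By passing to this cover, or to its asymptotic cone, we can apply Lemma \ref{lem:liouville} on every model to forms with values in tensor powers of $\Omega_+$. For a parallel subbundle $E\subset\Omega_+$, let $\cH(Y,E)$ be the space of closed anti-self-dual $L^2$ forms with values in $E$.

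In the minimal case, descending the tree shows that $\widetilde Y=Y$ for all bubbles. The Mayer-Vietoris sequence then gives $\sum b_2(Y)=k_p$, the sum being over the bubbles at $p$.

We abbreviate $\bR=\bR_+^{g_n}$. Derdzi\'nski's Weitzenb\"ock formula \cite{Der83} can be written
\begin{equation}\label{eq:derd}
\Delta\bR=2\Lambda\bR-2\bR^2-4\bR^\#,
\end{equation}
where $\bR^\#$ is the matrix of cofactors.

\begin{lemm}\label{lem:R}
On $U_n$ we have $|\bR|\leq C$ and $|\nabla\bR|\leq C\rho$.
\end{lemm}

\begin{proof}
By \eqref{eq:derd}, $\Delta|\bR|\geq-C(1+|\bR|)|\bR|$. The first bound follows from \eqref{eq:H} and the Sobolev inequality, by Moser iteration.

Commuting $\nabla$ with $\Delta$ on sections of $\Sym^2\Omega_+$ involves only the Ricci tensor, the curvature of $\Omega_+$, and the divergence of this curvature, which is zero. So $\nabla\bR$ satisfies a linear equation $\Delta w=\mathcal Aw$ with $\mathcal A$ uniformly bounded.

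Suppose that the second bound fails, and let $w$ be the multiple of $\nabla\bR$ with $\sup|w|/\rho=1$. Elliptic estimates give $|\nabla^jw|\leq C_j\rho^{1-j}$, and $w\to0$ on compact subsets of the punctured root. We show, by descending the tree, that $|w|/\rho\to0$ uniformly. This will be a contradiction.

Lift $w$ from the neck $\{r_1\leq r\leq r_2\}$ of $Y$ to an annulus of $\R^4$. In the orthonormal frame given by the square root of the metric, it is an equivariant function with values in $\R^4\otimes\Sym^2\Omega_+$. This representation of $\Gamma_Y$ has no invariant vector, so $w$ has mean zero on each sphere. By \eqref{eq:neck}, $|\Delta_\euc w|\leq C\eta^\beta/r$. The first nonzero eigenvalue of $S^3$ is $3$, so the function $\varphi(r)=r^{-1}\|w(r\,\cdot)\|_{L^2(S^3)}$ satisfies, in the weak sense,
$$(r\partial_r)^2\varphi+4r\partial_r\varphi\geq-C\eta^\beta .$$
In the variable $\log r$, the Dirichlet Green function of this operator on any interval is bounded by $\frac14$ in absolute value. Also $\int_{r_1}^{r_2}\eta^\beta\,dr/r\leq C\epsilon^\beta$. Therefore
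\begin{equation}\label{eq:ode}
\varphi(r)\leq\varphi(r_2)+\varphi(r_1)(r_1/r)^4+C\epsilon^\beta .
\end{equation}

Assume that $|w|/\rho\to0$ on compact subsets of the punctured parent of $Y$, so that $\varphi(r_2)\to0$ for fixed $\epsilon$. On $Y^\circ$, the tensor $w/s_Y$ converges to a harmonic 1-form with values in $\Sym^2\Omega_+$, bounded by $\rho$. By \eqref{eq:ode}, with $\epsilon$ arbitrary, this limit is $o(\rho)$ at infinity. It vanishes by Lemma \ref{lem:liouville}. Thus $|w|/\rho\to0$ on compact subsets of $Y^\circ$, and in particular $\varphi(r_1)\to0$. A second use of \eqref{eq:ode}, together with the bound on $\nabla w$, shows that $|w|/\rho\to0$ uniformly on the neck. This completes the induction.
\end{proof}

It follows that on each model $Z$, the operator $\bR$ converges to a parallel endomorphism $\bR_Z$ with the same eigenvalues as $\bR_+^{g_0}(p)$.

Suppose now that the rank is 2. For $U$ small, $\bR$ has a simple eigenvalue $\lambda$ near $0$ on $U_n$, and the other two stay away from $0$. Let $L\subset\Omega_+$ be the eigenline of $\lambda$. On $\widetilde Y$, choose the $\omega_i$ to be eigenvectors of $\bR_Y$ for the eigenvalues $0,\Lambda_2,\Lambda_3$.

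\begin{lemm}\label{lem:lambda}
Suppose that $\rk\bR_+^{g_0}(p)=2$. Then $|\lambda|\leq C\rho^2$. For each bubble $Y$, the forms $\omega_2,\omega_3$ are exact on $\widetilde Y$, and
$$s_Y^{-2}\lambda\longrightarrow-\Lambda_2\Lambda_3f_Y\quad\text{on }Y^\circ,$$
where $f_Y$ lifts to a balanced function on $\widetilde Y$ and vanishes on $Y\setminus Y^\circ$.
\end{lemm}

\begin{proof}
Put $s=s_Y$. Let $D$ be a compact domain of $\widetilde Y$ lying over $Y^\circ$, so large that $H^2(\widetilde Y,\R)\to H^2(D,\R)$ is an isomorphism. In this proof, differential forms are simply pulled back to $D$, without rescaling.

Choose an orthonormal frame $(e_i)$ of $\Omega_+$ for $g_n$ over $D$, with $e_1\in L$ and $\sqrt2s^{-2}e_i\to\omega_i$. The connection forms $a_{ij}$ tend to $0$. Since $g_n$ is Einstein,
\begin{equation}\label{eq:structure}
da_{jk}+a_{ji}\wedge a_{ik}=\pm\sqrt2\,\bR e_i,\qquad\{i,j,k\}=\{1,2,3\}.
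\end{equation}
By Lemma \ref{lem:R}, the matrix of 1-forms $s^{-2}\nabla\bR$ converges. The limit is harmonic and $O(\rho)$, so it extends smoothly to $\widetilde Y$. Differentiating $\bR e_1=\lambda e_1$ shows that $s^{-2}d\lambda$, $s^{-2}a_{21}$ and $s^{-2}a_{31}$ converge to constant multiples of its entries. Call the last two limits $\alpha_2$ and $\alpha_3$.

Dividing \eqref{eq:structure} by $s^2$, for $i=3$ and $i=2$, gives
$$d\alpha_2=\pm\Lambda_3\omega_3,\qquad d\alpha_3=\pm\Lambda_2\omega_2 .$$
So $\omega_2$ and $\omega_3$ are exact, and $[\omega_1]\neq0$ by Lemma \ref{lem:killing}.

For $i=1$, equation \eqref{eq:structure} says that $s^{-4}(\sqrt2\lambda e_1\pm a_{21}\wedge a_{31})$ is exact on $D$. The function $s^{-2}\lambda$ converges after subtracting a constant $c_n$. Integration over a cycle on which $[\omega_1]$ is nonzero shows that $c_n$ is bounded. Thus $s^{-2}\lambda$ converges to a function $F$ on $\widetilde Y$, of at most quadratic growth, and $F\omega_1\pm\alpha_2\wedge\alpha_3$ is exact.

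Let $C$ be a curve as in \eqref{eq:balanced}. The forms $d^c_2\phi$ and $d^c_3\phi$ vanish on $C$, because $\nabla\phi$ is tangent to $C$ while $J_2$ and $J_3$ send tangent vectors to normal vectors. By Lemma \ref{lem:killing} and $b_1(\widetilde Y)=0$, the forms $\alpha_3$ and $\alpha_2$ differ from multiples of them by exact forms. Hence $\int_C\alpha_2\wedge\alpha_3=0$, and so $\int_CF\omega_1=0$.

As $\lambda$ is a simple eigenvalue, $\Delta\lambda=\langle(\Delta\bR)e_1,e_1\rangle+O(|\nabla\bR|^2)$. In the limit, \eqref{eq:derd} gives $\Delta F=-4\Lambda_2\Lambda_3$. So $f_Y=-F/\Lambda_2\Lambda_3$ is balanced.

We now know that $|\lambda|\leq C\rho^2$ on the compact parts of the bubbles. On a neck, the same bound follows by integrating $|d\lambda|\leq Cr$ from the inner end. Finally, this bound forces $f_Y=0$ on $Y\setminus Y^\circ$.
\end{proof}

\section{The limit spectrum}\label{sec:spec}

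On multiples of the metric, $P=\frac12\nabla^*\nabla+3$, so we restrict to trace free tensors $h$. We view them as anti-self-dual forms with values in $\Omega_+$. Let $d_-$ be the anti-self-dual part of the covariant exterior derivative. For an Einstein metric the curvature of $\Omega_+$ is self-dual, so $d^*d^*h=0$ and
$$d_-d^*=\tfrac12\nabla^*\nabla-W_-+\tfrac23\Lambda,\qquad\rR=W_++W_--\tfrac13\Lambda .$$
This gives the formula (see \cite{BR09})
\begin{equation}\label{eq:P}
P=d_-d^*-\bR_+ .
\end{equation}
The equation $Ph=\mu h$ therefore becomes the first order system
\begin{equation}\label{eq:system}
d^*h=b,\qquad d_-b=(\bR+\mu)h,\qquad d^*b=0,
\end{equation}
whose symbol is injective. The unbounded tensor $W_-$ does not appear in it.

\begin{prop}\label{prop:spec}
Assume \eqref{eq:H}. In $(-\infty,1)$, the spectrum of $P_{g_n}$ is discrete and uniformly bounded below, and it converges with multiplicities to that of
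$$P_\infty=P_{g_0}\oplus\bigoplus_Y\big(-\bR_Y\text{ acting on }\cH(Y,\Omega_+)\big).$$
\end{prop}

In the minimal case $\cH(Y,\Omega_+)=\R^3\otimes\cH(Y)$, so this proves Theorem \ref{th:2}(1).

\begin{proof}
\emph{Preliminaries.} Formula \eqref{eq:P}, Lemma \ref{lem:R} and a partition of unity give $P_{g_n}\geq-C$. Since $\bR_+\to-1$ at infinity, for each $\delta>0$ we have $P_{g_n}\geq1-\delta$ outside a fixed compact set, for $n$ large. So the spectrum is discrete below $1$. If $Ph=\mu h$ with $h\in L^2$, and $\chi$ is a cutoff function supported outside that compact set, then
\begin{equation}\label{eq:agmon}
(1-\delta-\mu)\|\chi h\|_{L^2}^2\leq\tfrac12\big\||d\chi|\,h\big\|_{L^2}^2 .
\end{equation}

On 1-forms with values in $\Omega_+$, the operators $2d^*d_-+dd^*$ and $\nabla^*\nabla$ differ by terms in $\Ric$ and $\bR$, which are bounded. Let $U'_n\subset U_n$ correspond to a smaller ball. By the Sobolev inequality, if $d^*b=0$ then
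\begin{equation}\label{eq:L4}
\|b\|_{L^4(U_n')}\leq C\big(\|d_-b\|_{L^2(U_n)}+\|b\|_{L^2(U_n)}\big).
\end{equation}

Let $\sigma\in\cH(Y,\Omega_+)$. Cut it off near infinity and near $Y\setminus Y^\circ$, and transplant $s_Y^{-2}\sigma$ to $U_n$. The $L^2$ norm of this tensor and the $L^{4/3}$ norm of its derivative do not depend on the scale. Moreover $\sigma$ is bounded, and $O(r^{-4})$ at infinity. If the cutoffs tend to $1$ slowly enough, we obtain tensors $\sigma_n$ which converge to $\sigma$ in $L^2$ after rescaling, and such that
\begin{equation}\label{eq:sigma}
\|d^*\sigma_n\|_{L^{4/3}}\longrightarrow0 .
\end{equation}

\emph{Limits of eigentensors.} Let $P_{g_n}h_n=\mu_nh_n$, with $\|h_n\|_{L^2}=1$ and $\mu_n\to\mu<1$. By \eqref{eq:agmon} with $|d\chi|$ small, no mass escapes to infinity. Elliptic estimates give $|h_n|\leq C\rho^{-2}$. Integration by parts in \eqref{eq:system} bounds $b_n=d^*h_n$ in $L^2(U_n)$, hence in $L^4$ by \eqref{eq:L4}. Elliptic estimates then give $|b_n|\leq C\rho^{-1}$.

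We claim that on the necks
\begin{equation}\label{eq:noneck}
|h_n|\leq C\rho^{-2}\eta^{1/2}.
\end{equation}
If not, the maximum of $\rho^2\eta^{-1/2}|h_n|$ tends to infinity. It is then attained at points $x_n$ with $\eta(x_n)\to0$. On the model cone, $h_n/|h_n(x_n)|$ converges to a nonzero form bounded by $\max(r^{-3/2},r^{-5/2})$. This form is closed, because $\eta\geq\rho$ and $|b_n|\leq C\rho^{-1}$. This contradicts Lemma \ref{lem:liouville} and proves \eqref{eq:noneck}.

Thus the necks carry a mass $O(\epsilon)$. On $M_0\setminus S$, the $h_n$ converge to a solution $h_0$ of $P_{g_0}h_0=\mu h_0$, whose singularities are removable by \eqref{eq:noneck}. On $Y^\circ$, the $s_Y^2h_n$ converge to a closed form $h_Y$, which lies in $\cH(Y,\Omega_+)$ by Lemma \ref{lem:liouville}. By \eqref{eq:sigma},
$$\langle(\bR_Y+\mu)h_Y,\sigma\rangle=\lim\langle d_-b_n,\sigma_n\rangle=\lim\langle b_n,d^*\sigma_n\rangle=0$$
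for every $\sigma\in\cH(Y,\Omega_+)$. So $(h_0,(h_Y))$ is an eigenvector of $P_\infty$. No mass is lost, so orthonormal families have orthonormal limits. The number of eigenvalues tending to $\mu$ is therefore at most the multiplicity of $\mu$ for $P_\infty$.

\emph{Approximate eigentensors.} An eigentensor of $P_{g_0}$ can be approximated in $W^{2,2}$ by tensors with compact support in $M_0\setminus S$, using logarithmic cutoffs. These are approximate eigentensors of $P_{g_n}$.

Next let $\sigma\in\cH(Y,\Omega_+)$ satisfy $-\bR_Y\sigma=\mu\sigma$. Solve $(d_-d^*+1)\tau_n=\sigma_n$ on $U_n$ with Dirichlet boundary condition, and put $b=d^*\tau_n$. We have $\|b\|^2+\|\tau_n\|^2=\langle\sigma_n,\tau_n\rangle$, so $b$ and $d_-b=\sigma_n-\tau_n$ are bounded in $L^2$. By \eqref{eq:L4} and \eqref{eq:sigma},
$$\|d_-b\|^2+\|b\|^2=\langle\sigma_n,d_-b\rangle=\langle d^*\sigma_n,b\rangle\longrightarrow0 .$$
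Hence $\tau_n-\sigma_n$ and $d_-d^*\tau_n$ tend to $0$ in $L^2$. By \eqref{eq:P} and the bound on $\bR$, so does $(P_{g_n}-\mu)\tau_n$. By interior elliptic estimates, this remains true after cutting off $\tau_n$ on a fixed annulus of $U$.

Orthonormal eigenvectors of $P_\infty$ thus give asymptotically orthonormal approximate eigentensors. The spectral theorem yields the opposite inequality on multiplicities.
\end{proof}

\begin{rema*}
The K\"ahler-Einstein case gives a check on the matrix $-\bR_+$. There $\bR_+$ has eigenvalue $\Lambda$ on the K\"ahler form and $0$ on its orthogonal complement. The two directions in this complement vary the complex parameter which smooths an $A_1$ point, so they should carry the eigenvalue $0$. This holds for $-\bR_+$, but not for $\bR_+-\Lambda$.
\end{rema*}

\section{Non degeneracy}\label{sec:nd}

In this section we assume \eqref{eq:H}, and that the rank is 2 at every $p\in S$. For each bubble, define a symmetric endomorphism $T_Y$ of $\cH(Y,L)$ by
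$$\langle T_Y\xi,\xi\rangle=\Lambda_2\Lambda_3\int_Yf_Y|\xi|^2 .$$
The space $\cH(Y,L)$ lifts to a subspace of $\cH(\widetilde Y)$. By Lemma \ref{lem:lambda}, $f_Y$ vanishes at all the singular points of $\widetilde Y$. Proposition \ref{prop:Q} then shows that
\begin{equation}\label{eq:definite}
T_Y\text{ is definite, with the sign of }\Lambda_2\Lambda_3 .
\end{equation}

The scales $s_Y$ can be arbitrarily far apart, so an error which is negligible for one bubble could dominate the eigenvalues of another. The following norm separates the bubbles from each other. Split a solution of \eqref{eq:system} as $h=h'+h''$, $b=b'+b''$, according to $\Omega_+=L\oplus L^\perp$, and put
$$N(h)=\max_{p\in S}\ \sup_{U_n}\ \rho^{1/2}\Big((\rho^2+|\mu|)\,|h'|+|h''|+\rho^{-1}|b|\Big).$$
Fix a compact set $K\subset M_0\setminus S$ containing a neighbourhood of each $\partial U$. Take it so large that, by \eqref{eq:agmon}, every $L^2$ eigentensor with $\mu\leq\frac12$ satisfies
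\begin{equation}\label{eq:K}
\|h\|_{L^2(M_n\setminus\bigcup_pU_n)}\leq C\|h\|_{L^2(K)} .
\end{equation}

\begin{lemm}\label{lem:blowup}
Let $h_n$ be $L^2$ eigentensors of $P_{g_n}$ with eigenvalues $\mu_n\to0$, normalized by $N(h_n)+\|h_n\|_{L^2(K)}=1$. Along a subsequence:
\begin{enumerate}
\item on $M_0\setminus S$, the $h_n$ converge to some $h_0\in\ker P_{g_0}$;
\item on each model, $s^{1/2}(s^2+|\mu_n|)h_n$ converges; the limit is $0$ on a cone, and is an element $H_Y\in\cH(Y,L)$ on a bubble;
\item if $H_Y\neq0$, then $\mu_n/s_Y^2$ converges to an eigenvalue of $T_Y$, with eigenvector $H_Y$;
\item $h_0$ and the $H_Y$ are not all zero.
\end{enumerate}
\end{lemm}

\begin{proof}
The limit $h_0$ solves $P_{g_0}h_0=0$, and it is $L^2$ at infinity by \eqref{eq:K}. Near $S$ we have $h_0=O(r^{-5/2})$ and $d^*h_0=O(r^{1/2})$. A singular leading term would be closed and homogeneous of degree $-2$, which is impossible. This proves (1).

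On a model $Z$ of scale $s$, put
$$H'=s^{1/2}(s^2+|\mu_n|)h_n',\qquad H''=s^{1/2}h_n'',\qquad B=s^{-1/2}b_n .$$
Let $\kappa$ and $\nu$ be the limits of $s^2/(s^2+|\mu_n|)$ and $\mu_n/(s^2+|\mu_n|)$, so that $\kappa+|\nu|=1$.

By Lemma \ref{lem:R}, the part $a$ of the connection which exchanges $L$ and $L^\perp$ is $O(\rho)$. By Lemma \ref{lem:lambda}, $\lambda=O(\rho^2)$. Both bounds hold with the corresponding derivatives, so $a/s$ and $\lambda/s^2$ have limits $\hat a$ and $F$. In the new unknowns the coefficients of \eqref{eq:system} therefore converge. By ellipticity, $H'$, $H''$ and $B$ converge smoothly on compact subsets of $Z$. The limits satisfy
\begin{gather}
d^*H'=0,\qquad d^*H''=\kappa\,\hat a\cdot H',\label{eq:limH}\\
d_-B'=(\kappa F+\nu)H',\qquad d_-B''=\bR_ZH'',\qquad d^*B=0,\label{eq:limB}
\end{gather}
where the dot is an algebraic contraction. They also satisfy
$$|H'|\leq\max(\rho^{-1/2},\rho^{-5/2}),\qquad|H''|\leq\rho^{-1/2},\qquad|B|\leq\rho^{1/2}.$$
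Lemma \ref{lem:liouville} applied to $H'$ gives (2), because $(s^2+|\mu_n|)H''\to0$.

On a bubble, every $\sigma\in\cH(Y,\Omega_+)$ is $O(\rho^{-4})$ at infinity, while $|B|\leq\rho^{1/2}$. So integration by parts produces no boundary term, and
\begin{equation}\label{eq:orth}
\int_Y\langle d_-B,\sigma\rangle=0 .
\end{equation}
Take $\sigma\in\cH(Y,L)$ and recall that $F=-\Lambda_2\Lambda_3f_Y$. We obtain $\kappa T_YH'=\nu H'$. If $H'\neq0$, then $\kappa\neq0$ because $\kappa+|\nu|=1$. This proves (3).

Suppose finally that $h_0$ and all the $H_Y$ vanish. Then $N(h_n)\to1$, and the supremum is attained at points $x_n$ with $\rho(x_n)\to0$. On the model at $x_n$, the limit $(H',H'',B)$ is nonzero, but $H'=0$. By \eqref{eq:limH}, $H''$ is then closed. On a cone it vanishes by Lemma \ref{lem:liouville}. On a bubble it lies in $\cH(Y,L^\perp)$, and \eqref{eq:orth} with $\sigma=\bR_YH''$ gives $\bR_YH''=0$; so again $H''=0$. Now \eqref{eq:limB} shows that $B$ is harmonic, hence zero by Lemma \ref{lem:liouville}. This contradiction proves (4).
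\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}(2)]
\emph{The kernel.} We claim that $N(h)\leq C\|h\|_{L^2(K)}$ on $\ker P_{g_n}$ for $n$ large. Otherwise we can apply Lemma \ref{lem:blowup} with $\mu_n=0$ and $\|h_n\|_{L^2(K)}\to0$. Then $h_0=0$ by unique continuation, and all the $H_Y$ vanish because $T_Y$ is invertible. This contradicts (4).

So $L^2(K)$ defines an inner product on $\ker P_{g_n}$. By (1), an orthonormal basis for it converges to an orthonormal family in $\ker P_{g_0}$. Hence $\dim\ker P_{g_n}\leq\dim\ker P_{g_0}$.

\emph{The small eigenvalues.} Assume now that $g_0$ is non degenerate, and let $h_n$ and $\mu_n\to0$ be as in Lemma \ref{lem:blowup}. Then $h_0=0$, so $H_Y\neq0$ for some $Y$. As $T_Y$ is invertible, $\delta_n=|\mu_n|^{1/2}$ is comparable to $s_Y$. The bound $N(h_n)\leq1$ gives
$$\int_{2^j\delta_n\leq\rho\leq2^{j+1}\delta_n}\big|\delta_n^{1/2}h_n\big|^2\leq C\,2^{-|j|},\qquad j\in\mathbb Z .$$
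By \eqref{eq:K}, the mass of $\delta_n^{1/2}h_n$ outside the $U_n$ tends to $0$. Thus all its mass concentrates at scale $\delta_n$, where Lemma \ref{lem:blowup} describes the limit. It follows that $h_n/\|h_n\|_{L^2}$ converges, without loss of mass, to a unit vector of $\bigoplus_Y\cH(Y,L)$. Each nonzero component of this vector is an eigenvector of $T_Y$ for the eigenvalue $\lim\mu_n/s_Y^2$.

By Proposition \ref{prop:spec}, exactly $\sum_Y\dim\cH(Y,L)$ eigenvalues tend to $0$. Corresponding orthonormal eigentensors therefore converge to an orthonormal basis of $\bigoplus_Y\cH(Y,L)$. Write the eigenvalues of $T_Y$ as $\Lambda_2\Lambda_3q_{Y,j}$, and group the sequences $\Lambda_2\Lambda_3q_{Y,j}s_Y^2$ into classes of asymptotically equivalent ones. This decomposes $\bigoplus_Y\cH(Y,L)$ into orthogonal summands. Each vector of our basis lies in the summand indexed by the class of its own sequence of eigenvalues. Comparing dimensions, we see that the small eigenvalues are equivalent to the $\Lambda_2\Lambda_3q_{Y,j}s_Y^2$, with multiplicities.

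The $q_{Y,j}$ are positive by \eqref{eq:definite}. For Eguchi-Hanson, $m_1=m_2=1$ and \eqref{eq:q} gives $q=\ell$. This proves Theorem \ref{th:2}(2).

\emph{The index.} If $\Lambda_2\Lambda_3>0$ at $p$, then $\Lambda_2$ and $\Lambda_3$ are negative, and $p$ produces no negative eigenvalue. If $\Lambda_2>0>\Lambda_3$, then $p$ produces $k_p$ eigenvalues tending to $-\Lambda_2$, and $k_p$ negative eigenvalues tending to $0$. This is \eqref{eq:index}.
\end{proof}

Anderson's degree \cite{And08} counts the Einstein metrics with a given conformal infinity with the sign $(-1)^{\ind g}$. By \eqref{eq:index}, a minimal desingularization in rank 2 always has the same sign as $g_0$. In the conjectural wall crossing formula \cite[(17)]{Biq17}, the factor $\sign(\Lambda_2\Lambda_3)$ should therefore be removed.

\section{The case of rank one}\label{sec:one}

Let $g_0$ be non degenerate, with a single singular point $p$, of type $A_1$. We need two results of Biquard, which do not depend on \cite[Proposition 3]{Biq17}.
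\begin{itemize}
\item The conformal infinities $\gamma$ near that of $g_0$ are filled by orbifold Einstein metrics $g_0(\gamma)$, and the map $\gamma\mapsto W_+^{g_0(\gamma)}(p)$ is a submersion (\cite[\S\S10--11]{Biq13} and \cite[\S4]{Biq17}).
\item Let $\gamma$ vary in a small finite dimensional family, with a smoothly varying frame at $p$. For small $t>0$, gluing Eguchi-Hanson at scale $\sqrt t$ gives metrics $g_t(\gamma)$ on the minimal resolution, and obstruction coefficients $\lambda_i(t,\gamma)$, $i=1,2,3$. Both are continuous in $\gamma$, and $g_t(\gamma)$ is Einstein when the three coefficients vanish. As $t\to0$, uniformly in $\gamma$, we have $g_t(\gamma)\to g_0(\gamma)$ and
$$t^{-1}\lambda_i(t,\gamma)\longrightarrow c\,\big(\bR_+^{g_0(\gamma)}(p)\big)_{1i}$$
for a constant $c\neq0$ (\cite[\S\S9 and 12]{Biq13}, recalled in \cite[\S3]{Biq17}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:3}]
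The eigenvalues of $\bR_+^{g_0}(p)$ are $0,0,-3$. By the first result, there is a smooth family $\gamma(y,v)$, for $(y,v)$ near $0$ in $\R^3\times\R$, which starts at the conformal infinity of $g_0$ and satisfies
$$\bR_+^{g_0(\gamma(y,v))}(p)=\begin{pmatrix}y_1&y_2&y_3\\y_2&v&0\\y_3&0&-3-v-y_1\end{pmatrix}.$$
Fix $\epsilon>0$ so small that, for $|y|,|v|\leq\epsilon$, these orbifold metrics are non degenerate and have the same index as $g_0$.

The map $(y,v)\mapsto(ct)^{-1}\big(\lambda_i(t,\gamma(y,v))\big)_i$ converges uniformly to $(y,v)\mapsto y$. For small $t$ it thus has no zero with $|y|=\epsilon$, and it has degree $1$ in $y$. By the continuation theorem of Leray and Schauder \cite{LS34}, its zero set contains a connected set joining $\{v=-\epsilon\}$ to $\{v=\epsilon\}$. This gives a connected family of Einstein metrics, on which $y\to0$ as $t\to0$.

As $t\to0$, the metrics at the two ends desingularize orbifolds with eigenvalues $0$, $\pm\epsilon$, $-3\mp\epsilon$. By Theorem \ref{th:1}, for small $t$ their index is $\ind g_0$ at $v=-\epsilon$, and $\ind g_0+2$ at $v=\epsilon$. The index is locally constant near a non degenerate metric, so the family contains a degenerate metric. It remains to let $\epsilon\to0$, with $t=t(\epsilon)$ small enough.
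\end{proof}

\section{Other singularities}\label{sec:other}

\subsection*{Finite quotients of Fuchsian singularities}
In sections \ref{sec:tree} to \ref{sec:nd}, minimality served only to obtain \eqref{eq:H} and to compute the dimensions of the spaces $\cH(Y,E)$. When $\Lambda_2\Lambda_3<0$, let $L_+$ be the eigenline of $\bR_Y$ for its positive eigenvalue. We have proved the following.

\begin{prop}\label{prop:quot}
Let $(M_n,g_n)$ be a desingularization satisfying \eqref{eq:H}, with rank 2 at every singular point. Then $\dim\ker P_{g_n}\leq\dim\ker P_{g_0}$ for $n$ large. If $g_0$ is non degenerate, then
$$\ind g_n=\ind g_0+\sum_Y\big(\dim\cH(Y,L)+\dim\cH(Y,L_+)\big),$$
the sum being over the bubbles at the points where $\Lambda_2\Lambda_3<0$.\qed
\end{prop}

This applies to any number of points with group $\mathbb Z_4\not\subset SU_2$, smoothed by $T^*\R P^2$. Non degeneracy in that case was left open in \cite[\S5]{Biq17}. Rank 2 is possible at such a point: the symmetry makes the invariant self-dual form an eigenvector of $\bR_+^{g_0}(p)$, but does not force its eigenvalue to vanish.

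The covering involution of Eguchi-Hanson acts by $-1$ on the harmonic form and on a plane of $\Omega_+$ containing $L$. So the point contributes $0$ to the index if $\Lambda_2\Lambda_3>0$. Otherwise it contributes $1$ or $2$, according as the eigenvalue of the invariant form is positive or negative.

\subsection*{Partial desingularizations}
Now allow $M_n$ to keep some isolated orbifold points, and assume \eqref{eq:H} and the tree description of section \ref{sec:tree}. Both hold by construction for the partial desingularizations of \cite{Biq16}. Apart from that description, we used the smoothness of $M_n$ only to deduce \eqref{eq:definite} from Proposition \ref{prop:Q}.

\begin{prop}\label{prop:partial}
Proposition \ref{prop:quot} holds for such a partial desingularization in each of the following cases:
\begin{enumerate}
\item no $\widetilde Y$ is a Gibbons-Hawking space with exactly two centres, of different multiplicities;
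\item $\det\bR_+^{g_n}=0$ at the remaining orbifold points of the $U_n$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, Proposition \ref{prop:Q} gives \eqref{eq:definite} directly. In the second, $\lambda$ vanishes at the remaining orbifold points. So $f_Y$ still vanishes at all the singular points of $Y$, and \eqref{eq:definite} follows as before.
\end{proof}

Case (1) contains every partial desingularization of a $D_k$ or $E_k$ point by a single bubble. Case (2) contains the intermediate metrics through which \cite{Biq17} smooths an $A_2$ point.

For the remaining bubbles with two centres, the same proof gives non degeneracy as long as the number $q$ in \eqref{eq:q} is nonzero. The corresponding small eigenvalue then has the sign of $\Lambda_2\Lambda_3\,q$. When $q=0$, which happens for exactly one value of $f_Y(p_1)$, our method gives no conclusion.

\begin{thebibliography}{99}

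\bibitem{And08}
M.~T. Anderson.
\newblock Einstein metrics with prescribed conformal infinity on 4-manifolds.
\newblock {\em Geom. Funct. Anal.}, 18:305--366, 2008.

\bibitem{AC91}
M.~T. Anderson and J.~Cheeger.
\newblock Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded.
\newblock {\em Geom. Funct. Anal.}, 1:231--252, 1991.

\bibitem{Ban90}
S.~Bando.
\newblock Bubbling out of Einstein manifolds.
\newblock {\em Tohoku Math. J.}, 42:205--216, 1990.

\bibitem{Bar86}
R.~Bartnik.
\newblock The mass of an asymptotically flat manifold.
\newblock {\em Comm. Pure Appl. Math.}, 39:661--693, 1986.

\bibitem{Bie99}
R.~Bielawski.
\newblock Complete hyper-K\"ahler $4n$-manifolds with a local tri-Hamiltonian $\R^n$-action.
\newblock {\em Math. Ann.}, 314:505--528, 1999.

\bibitem{Biq13}
O.~Biquard.
\newblock D\'esingularisation de m\'etriques d'Einstein. I.
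\newblock {\em Invent. Math.}, 192:197--252, 2013.

\bibitem{Biq16}
O.~Biquard.
\newblock D\'esingularisation de m\'etriques d'Einstein. II.
\newblock {\em Invent. Math.}, 204:473--504, 2016.

\bibitem{Biq17}
O.~Biquard.
\newblock Non d\'eg\'en\'erescence et singularit\'es des m\'etriques d'Einstein asymptotiquement hyperboliques en dimension 4.
\newblock \texttt{arXiv:1704.05389}. References are to the arXiv version.

\bibitem{BR09}
O.~Biquard and Y.~Rollin.
\newblock Wormholes in ACH Einstein manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 361:2021--2046, 2009.

\bibitem{Der83}
A.~Derdzi\'nski.
\newblock Self-dual K\"ahler manifolds and Einstein manifolds of dimension four.
\newblock {\em Compositio Math.}, 49:405--433, 1983.

\bibitem{DO}
A.~Deruelle and T.~Ozuch.
\newblock Orbifold singularity formation along ancient and immortal Ricci flows.
\newblock \texttt{arXiv:2410.16075}.

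\bibitem{Fine}
J.~Fine.
\newblock Non-degeneracy of Poincar\'e-Einstein four-manifolds satisfying a chiral curvature inequality.
\newblock \texttt{arXiv:2212.00526}.

\bibitem{FKS}
J.~Fine, K.~Krasnov, and M.~Singer.
\newblock Local rigidity of Einstein 4-manifolds satisfying a chiral curvature condition.
\newblock \texttt{arXiv:1910.09790}.

\bibitem{HHM}
T.~Hausel, E.~Hunsicker, and R.~Mazzeo.
\newblock Hodge cohomology of gravitational instantons.
\newblock {\em Duke Math. J.}, 122:485--548, 2004.

\bibitem{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om, and M.~Ro\v{c}ek.
\newblock Hyperk\"ahler metrics and supersymmetry.
\newblock {\em Comm. Math. Phys.}, 108:535--589, 1987.

\bibitem{Kro89}
P.~B. Kronheimer.
\newblock The construction of ALE spaces as hyper-K\"ahler quotients.
\newblock {\em J. Differential Geom.}, 29:665--683, 1989.

\bibitem{LS34}
J.~Leray and J.~Schauder.
\newblock Topologie et \'equations fonctionnelles.
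\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 51:45--78, 1934.

\bibitem{Nak90}
H.~Nakajima.
\newblock Self-duality of ALE Ricci-flat 4-manifolds and positive mass theorem.
\newblock {\em Adv. Stud. Pure Math.}, 18-I:385--396, 1990.

\bibitem{Ozu1}
T.~Ozuch.
\newblock Noncollapsed degeneration of Einstein 4-manifolds, I.
\newblock {\em Geom. Topol.}, 26, 2022. \texttt{arXiv:1909.12957}.

\bibitem{Ozu2}
T.~Ozuch.
\newblock Noncollapsed degeneration of Einstein 4-manifolds, II.
\newblock {\em Geom. Topol.}, 26, 2022. \texttt{arXiv:1909.12960}.

\bibitem{Ozu3}
T.~Ozuch.
\newblock Higher order obstructions to the desingularization of Einstein metrics.
\newblock \texttt{arXiv:2012.13316}.

\bibitem{Yud}
L.~Yudowitz.
\newblock Semi-continuity of the Morse index for Ricci shrinkers.
\newblock \texttt{arXiv:2408.10751}.

\end{thebibliography}

\end{document}
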